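\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}             {Lemma}
\newtheorem{Corollary}  [Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}    [Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\title[Quadratic type]{The quadratic type of irreducible modules of symmetric groups and Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing problem to decide which self-dual irreducible modules of a simple group in characteristic $2$ afford an invariant quadratic form. We solve it for large classes of modules, without knowledge of their dimensions or characters.

For the symmetric groups we determine the type of $D^\lambda$ whenever $\sum\lfloor\lambda_{2i}/2\rfloor$ or $\sum\lceil\lambda_{2i}/2\rceil$ is odd. Asymptotically this accounts for three quarters of the irreducible modules in the principal block.

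For a simple algebraic group in characteristic $2$ we show that a restricted self-dual module $L(\lambda)$, with $\lambda$ in the root lattice, has quadratic type if $(\lambda,\rho)$ is odd and $\lambda$ is not a root.

For an untwisted Chevalley group in odd characteristic we classify the modules of non-quadratic type in terms of those of the Weyl group. This solves the problem for $G_2(q)$, $F_4(q)$, $E_6(q)$, $E_7(q)$ and $E_8(q)$, for all odd $q$.
\end{abstract}

\maketitle

\section{Statement of results}

\noindent In what follows $F$ is an algebraically closed field of characteristic $2$ and all modules are finite dimensional over $F$. Let $V$ be a non-trivial self-dual irreducible module for a group $G$. By Fong's Lemma \cite[Lemma 7]{GM}, $V$ carries a non-degenerate $G$-invariant alternating form $\la\,,\,\ra$, which is unique up to a scalar. If $V$ also carries a non-zero $G$-invariant quadratic form, then $V$ has \emph{quadratic type}. Otherwise we call $V$ \emph{non-quadratic}. So a non-quadratic module is by definition non-trivial, self-dual and irreducible.

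In odd characteristic, the type of a self-dual irreducible module of a finite group can be read off from the decomposition matrix and the Frobenius--Schur indicators, by a theorem of Thompson and Willems (see \cite{W}). No such rule is known in characteristic $2$. Sin and Willems \cite{SW} showed that a non-quadratic module has non-zero first cohomology, so the problem concerns only the principal block. The Clifford theory of Gow and Murray \cite{GM} locates the main difficulty in the simple groups. Their question about the existence of at least one module of quadratic type has been answered by McHugh and Schaeffer Fry \cite{MS}, using non-principal blocks.

Inside the principal block, the main infinite families whose types are known are the following. Gow and Quill \cite{GQ} dealt with the modules of the symmetric groups labelled by partitions with two parts. For algebraic groups, the adjoint modules are treated in \cite{GW} and \cite{GN}. Korhonen \cite{Ko} dealt with the fundamental highest weights of the classical groups and with the weights $\omega_r+\omega_{l+1-r}$ in type $A_l$.

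Recall that the irreducible $FS_n$-modules $D^\lambda$ are labelled by the partitions $\lambda$ of $n$ into distinct parts, and that all of them are self-dual \cite{J}. Set
$$
a_0(\lambda):=\sum_{i\geq1}\lfloor\lambda_{2i}/2\rfloor,\qquad a_1(\lambda):=\sum_{i\geq1}\lceil\lambda_{2i}/2\rceil.
$$
So $a_j(\lambda)$ counts the nodes of $2$-residue $j$ in the even-numbered rows of $\lambda$. Our first result is:

\begin{Theorem}\label{T:symmetric}
Let $\lambda$ be a partition of\/ $n$ into distinct parts such that $a_0(\lambda)$ or $a_1(\lambda)$ is odd. Then $D^\lambda$ is non-quadratic if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\lambda=(n-1,1)$ and $n\equiv2\pmod4$;
\item[(ii)] $\lambda=(n-2,2)$ and $n\equiv5$ or $6\pmod8$;
\item[(iii)] $\lambda=(n-3,2,1)$ and $n\equiv7\pmod8$.
\end{itemize}
\end{Theorem}

This applies equally to the alternating groups. For, by \cite[Theorem 3 and Proposition 13]{GM}, the non-quadratic $FA_n$-modules are precisely the irreducible constituents of the non-quadratic $FS_n$-modules.

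The principal block of $S_n$ has $p(\lfloor n/2\rfloor)$ irreducible modules, where $p$ is the partition function. Fewer than $n/2$ of these are labelled by two-part partitions. By comparison:

\begin{Proposition}\label{P:density}
The proportion of irreducible modules in the principal $2$-block of\/ $S_n$ to which Theorem \ref{T:symmetric} applies tends to $3/4$ as $n\to\infty$.
\end{Proposition}

Next let $G$ be a simple, simply connected algebraic group over $F$, and let $L(\lambda)$ be its irreducible module of highest weight $\lambda$. A tensor product of non-trivial self-dual irreducible modules has an invariant non-degenerate quadratic form \cite{SW}. So by Steinberg's tensor product theorem only $2$-restricted weights need be considered. If $\lambda$ is not in the root lattice, the only non-quadratic $L(\lambda)$ is the natural module of a symplectic group \cite{GN}. We scale the inner product on weights so that the shortest roots have squared length $2$, and we write $\rho$ for half the sum of the positive roots.

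\begin{Theorem}\label{T:algebraic}
Let $\lambda$ be a $2$-restricted dominant weight in the root lattice, such that $L(\lambda)$ is self-dual. If\/ $(\lambda,\rho)$ is odd and $\lambda$ is not a root, then $L(\lambda)$ has quadratic type.
\end{Theorem}

The type is already known when $\lambda$ is a root \cite{GN,GW,Ko}. Of course the quadratic form is also invariant under the finite groups of Lie type contained in $G$.

{\bf Example:} In the simply laced case $(\lambda,\rho)$ is the height of $\lambda$. For $E_8$ there are $135$ restricted weights linked to $0$. Theorem \ref{T:algebraic} applies to the $64$ of these which have odd height, other than the highest root.

Our last theorem concerns groups of Lie type in odd characteristic. Let $B$ be a Borel subgroup and let $W$ be the Weyl group. The Hecke algebra of $B$ over $F$ is $FW$. So the fixed point space $V^B$ of any module $V$ is an $FW$-module.

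\begin{Theorem}\label{T:odd}
Let $G$ be a simply connected untwisted Chevalley group over a field of odd order $q$, with an irreducible root system.
\begin{itemize}
\item[(i)] Suppose that $q\equiv1\pmod4$. Then $V\mapsto V^B$ is a bijection from the non-quadratic $FG$-modules with $V^B\ne0$ to the non-quadratic $FW$-modules. The remaining non-quadratic $FG$-modules are composition factors of the Steinberg module, and their number is
$$
\begin{array}{ll}
1,&\mbox{in types $A_l$ $(l\geq2)$, $D_l$, $E_6$, $E_7$, $E_8$,}\\
2,&\mbox{in types $A_1$, $B_l$ $(l\geq3)$, $F_4$, $G_2$,}\\
3,&\mbox{in type $C_l$ $(l\geq2)$.}
\end{array}
$$
\item[(ii)] Suppose that $q\equiv3\pmod4$. Then $V\mapsto V^B$ is a bijection from the non-quadratic $FG$-modules to those non-quadratic $FW$-modules on which no reflection acts as a transvection.
\end{itemize}
\end{Theorem}

In the classical types the irreducible $FW$-modules are those of a symmetric group, so Theorem \ref{T:symmetric} carries over. In the exceptional types we get a complete answer:

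\begin{Corollary}\label{C:exceptional}
The groups $G_2(q)$, $F_4(q)$, $E_6(q)$, $E_7(q)$ and $E_8(q)$ have no non-quadratic modules if\/ $q\equiv3\pmod4$. They have exactly $2,2,1,2$ and\/ $1$ non-quadratic modules, respectively, if\/ $q\equiv1\pmod4$.
\end{Corollary}

These results do not settle the problem for all simple groups. We have no general answer when $a_0(\lambda)$ and $a_1(\lambda)$ are both even, or when $(\lambda,\rho)$ is even, and we do not treat the twisted groups in odd characteristic.

Theorems \ref{T:symmetric} and \ref{T:algebraic} rest on a common idea. In characteristic $2$ the relevant algebras have $\Z/2$-gradings for which the group elements are not homogeneous. Our parity conditions force the even and odd parts of a module, or of its zero weight space, to be totally isotropic. This gives a hyperbolic quadratic form. Its failure to be invariant is measured by the functions $v\mapsto\la v,tv\ra$, for a few involutions $t$, and these vanish on all but the smallest modules.

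We end this section with some standard facts. A \emph{refinement} of an alternating form is a quadratic form which polarizes to it.

\begin{Lemma}\label{L:forms}
Let $V$ be an $F$-space with a non-degenerate alternating form $\la\,,\,\ra$.
\begin{itemize}
\item[(i)] The sum of two refinements is $v\mapsto\la x,v\ra^2$, for a unique $x\in V$. So two refinements are equal if they agree on a spanning set.
\item[(ii)] If $a$ is a self-adjoint operator, there is a unique $x\in V$ such that $\la v,av\ra=\la x,v\ra^2$, for all $v\in V$.
\item[(iii)] If\/ $V=V^0+V^1$, with $V^0$ and $V^1$ totally isotropic, then some refinement vanishes on $V^0\cup V^1$.
\item[(iv)] Let $G$ be a finite group acting on $V$ by isometries. There is a $G$-invariant refinement if a subgroup of odd index fixes a refinement, or if no composition factor of\/ $V$ is in the principal block.
\end{itemize}
\end{Lemma}

\begin{proof}
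A quadratic form with zero polarization is the square of a linear form. This gives (i) and (ii). In (iii) the sum is direct, by non-degeneracy, and we take $v^0+v^1\mapsto\la v^0,v^1\ra$. For the first case of (iv), add the translates of the refinement over a transversal. For the second, the quadratic forms which polarize to multiples of $\la\,,\,\ra$ form an extension of the trivial module by a Frobenius twist of $V$. This twist has no composition factor in the principal block, so the extension splits.
\end{proof}

\section{Two gradings of the symmetric group algebra}\label{S:symmetric}

\noindent We prove Theorem \ref{T:symmetric} in this section. Set $A:=FS_n$ and let $a\mapsto a^*$ be the anti-automorphism which inverts each group element. We first write out the Khovanov--Lauda--Rouquier presentation of $A$, due to Brundan and Kleshchev \cite{BK}. It takes a simple form in characteristic $2$.

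Let $s_r=(r,r+1)$ and let $x_r=\sum_{i<r}(i,r)$ be the Jucys--Murphy elements. For $\bi\in\{0,1\}^n$, let $e(\bi)\in A$ be the idempotent which projects onto the simultaneous generalized eigenspace of $x_1,\dots,x_n$ with eigenvalues $i_1,\dots,i_n$. Set
$$
y_r:=\sum_\bi(x_r+i_r)e(\bi),\qquad u_r:=1+y_r+y_{r+1},\qquad E_r:=\sum_{i_r=i_{r+1}}e(\bi).
$$
Then $y_r$ is a polynomial in $x_r$ and is nilpotent. So $u_r$ is a unit. Also $E_r$ is a polynomial in $x_r+x_{r+1}$, and $u_r=x_r+x_{r+1}+E_r$. So $s_r$ commutes with $E_r$ and $u_r$. With the explicit choice of power series given in \cite[\S3.3]{BK}, the remaining generators are
\begin{equation}\label{E:psi}
\psi_r:=(s_r+1)u_r^{-1}E_r+(s_ru_r+1)(1+E_r).
\end{equation}
Equivalently,
\begin{equation}\label{E:s}
s_r=(\psi_ru_r+1)E_r+(\psi_r+1)u_r^{-1}(1+E_r).
\end{equation}
Notice that $*$ fixes each of $e(\bi)$, $y_r$ and $\psi_r$.

By the Main Theorem of \cite{BK}, these elements generate $A$ subject only to the following relations. The $e(\bi)$ are orthogonal idempotents with sum $1$, and $e(\bi)=0$ if $i_1=1$. The $y_r$ commute with each other and with the $e(\bi)$, and $y_1=0$. We have $\psi_re(\bi)=e(s_r\bi)\psi_r$. The element $\psi_r$ commutes with $y_k$ if $k\ne r,r+1$, and with $\psi_k$ if $|k-r|>1$. Finally
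$$
\begin{aligned}
(\psi_ry_{r+1}+y_r\psi_r)e(\bi)&=(y_{r+1}\psi_r+\psi_ry_r)e(\bi)=[i_r=i_{r+1}]\,e(\bi),\\
\psi_r^2e(\bi)&=[i_r\ne i_{r+1}]\,(y_r^2+y_{r+1}^2)e(\bi),\\
(\psi_r\psi_{r+1}\psi_r+\psi_{r+1}\psi_r\psi_{r+1})e(\bi)&=[i_r=i_{r+2}\ne i_{r+1}]\,(y_r+y_{r+2})e(\bi).
\end{aligned}
$$
Here a statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\begin{Lemma}\label{L:grading}
For each $j\in\{0,1\}$ there is a $\Z/2$-grading $A=A^0\oplus A^1$, preserved by $*$, such that
$$
\deg e(\bi)=0,\qquad\deg y_re(\bi)=[i_r=j],\qquad\deg\psi_re(\bi)=[i_r=i_{r+1}=j].
$$
\end{Lemma}

\begin{proof}
We check that the relations are homogeneous after multiplication by $e(\bi)$. This is clear except for the three displayed lines. In the first line all terms have degree $0$ if $i_r=i_{r+1}$. Otherwise $\psi_ry_{r+1}e(\bi)$ and $y_r\psi_re(\bi)$ have degree $[i_{r+1}=j]$, and the other two products have degree $[i_r=j]$. In the second line all terms have degree $0$. In the third, both triple products have degree $\binom k2$, where $k$ of $i_r,i_{r+1},i_{r+2}$ are equal to $j$. This is $[i_r=j]$ when $i_r=i_{r+2}\ne i_{r+1}$, as required. Lastly, $(\psi_re(\bi))^*=\psi_re(s_r\bi)$ has the same degree as $\psi_re(\bi)$.
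\end{proof}

We call this the \emph{$j$-grading}. It exists because the term $2y_ry_{r+1}$ has disappeared from the formula for $\psi_r^2$. The same assignment of parities occurs in the quiver Hecke superalgebras of Kang, Kashiwara and Tsuchioka \cite{KKT}.

\begin{Lemma}\label{L:odd_form}
Suppose that $a_j(\lambda)$ is odd, and give $A$ the $j$-grading. Then there is a non-zero $z\in D^\lambda$ such that $A^0z$ and $A^1z$ are totally isotropic.
\end{Lemma}

\begin{proof}
For a partition $\kappa$ of $n$, fill its diagram with $1,\dots,n$ along successive rows. Let $\bi^\kappa$ be the resulting sequence of residues, and set $m_\kappa:=e(\bi^\kappa)\prod y_k$, where $k$ runs over the entries in the even-numbered columns. We use the following results of Hu and Mathas \cite[Theorem 5.8 and its corollaries]{HM}. The algebra $A$ has a cellular basis, for the anti-automorphism fixing the generators, whose elements of shape $\kappa$ have the form $c^*m_\kappa c'$, with $c$ and $c'$ products of the $\psi_r$. The element $m_\kappa$ is one of them. The cell modules, and their quotients by the radicals of the cell forms, are isomorphic to those given by Murphy's basis. So in the notation of \cite{J} the cell module is $(S^\kappa)^*\cong S^{\kappa'}$, and its quotient is $D^{\kappa'}$ when $\kappa'$ has distinct parts.

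Take $\kappa=\lambda'$ and $m=m_\kappa$. Let $I$ be the span of the basis elements whose shapes strictly dominate $\kappa$, and let $z\in D^\lambda$ be the image of the generator of the cell module which corresponds to $m$. The cellular anti-automorphism is our $*$. So the cell form is $S_n$-invariant, and we may assume that it induces $\la\,,\,\ra$ on $D^\lambda$. By the definition of the cell form,
\begin{equation}\label{E:cell}
mam\equiv\la z,az\ra\,m\pmod I,\quad\mbox{for all $a\in A$.}
\end{equation}

Each basis element is homogeneous for the $j$-grading. So $I$ is a graded subspace, which does not contain $m$. The even-numbered columns of $\kappa$ are the even-numbered rows of $\lambda$, and transposition preserves $2$-residues. So $m$ has degree $a_j(\lambda)$, which is odd. If $a\in A^0$ then $mam$ is even, and hence $\la z,az\ra=0$, by \eqref{E:cell}. Now if $b,c\in A$ are homogeneous of the same degree, then $\la bz,cz\ra=\la z,b^*cz\ra=0$.
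\end{proof}

The next lemma rests on a result of Murray \cite[\S3.3]{Mu}: if $t$ is a product of $k$ disjoint transpositions and $\la v,tv\ra\ne0$ for some $v\in D^\lambda$, then
\begin{equation}\label{E:Murray}
k\geq\lambda_2+\lambda_4+\dots=a_0(\lambda)+a_1(\lambda).
\end{equation}
(This is Lemma 9 in the arXiv version. It is stated for polytabloids, which suffices by Lemma \ref{L:forms}(ii).)

\begin{Lemma}\label{L:null}
Suppose that $a_0(\lambda)+a_1(\lambda)\geq3$. Let $s=s_r$, and let $s^1$ be the odd component of $s$ in the $j$-grading. Then $\la v,ss^1v\ra=0$, for all $v\in D^\lambda$.
\end{Lemma}

\begin{proof}
We first compute $ss^1$. Write $\partial a$ for the odd component of $a\in A$. As $F$ has characteristic $2$, the map $\partial$ is a derivation of $A$. We drop the subscript $r$ from $\psi_r$, $u_r$ and $E_r$. Set $P_k:=\sum_{i_k=j}e(\bi)$, which is a polynomial in $x_k$, and set $P:=P_rP_{r+1}$. Then $P$ commutes with $\psi$, $u$ and $E$, and hence with $s$. We have
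$$
\partial E=0,\qquad\partial\psi=\psi P,\qquad\partial u=y_rP_r+y_{r+1}P_{r+1}.
$$
In particular $(\partial u)E=(u+1)P$. Applying $\partial$ to \eqref{E:s}, we get
$$
\begin{aligned}
s^1&=(\psi Pu+\psi\,\partial u)E+(\psi+1)u^{-2}(\partial u)(1+E)\\
&=\psi P+su^{-1}(\partial u)(1+E).
\end{aligned}
$$
Now $\psi P=(s+1)u^{-1}P$, by \eqref{E:psi}, and $uP=(1+x_r+x_{r+1})P$. So setting $c:=u^{-1}P$, we have $c^*=c$ and
\begin{equation}\label{E:ss1}
ss^1=c\,s(1+x_r+x_{r+1})\,c+f,
\end{equation}
where $f=c+u^{-1}(\partial u)(1+E)$ is a polynomial in $x_r$ and $x_{r+1}$.

Let $\mathcal N$ be the space of all $a=a^*$ in $A$ such that $\la v,av\ra=0$, for all $v\in D^\lambda$. Clearly $b^*\mathcal Nb\subseteq\mathcal N$, for all $b\in A$. Also $\mathcal N$ contains $1$ and all $g+g^{-1}$ with $g\in S_n$. By \eqref{E:Murray} it contains the transpositions and the double transpositions. So $\mathcal N$ contains every $*$-invariant linear combination of products of at most two transpositions. In particular it contains
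$$
1,\quad x_r,\quad x_{r+1},\quad x_rx_{r+1}\quad\mbox{and}\quad s(1+x_r+x_{r+1}).
$$
Each monomial in $x_r$ and $x_{r+1}$ equals $b^*ab$, where $b$ is a monomial and $a$ is one of the first four of these elements. So both terms on the right of \eqref{E:ss1} belong to $\mathcal N$.
\end{proof}

\begin{Proposition}\label{P:main}
Suppose that $a_j(\lambda)$ is odd and $a_0(\lambda)+a_1(\lambda)\geq3$. Then $D^\lambda$ has quadratic type.
\end{Proposition}

\begin{proof}
Take $z$ as in Lemma \ref{L:odd_form}. Then $D^\lambda=A^0z+A^1z$. By Lemma \ref{L:forms}(iii), there is a refinement $Q$ which vanishes on $A^0z\cup A^1z$. Let $s=s_r$ have homogeneous components $s^0$ and $s^1$, and let $v\in A^0z\cup A^1z$. Then $Q(s^0v)=Q(s^1v)=0$. So by Lemma \ref{L:null}
$$
Q(sv)=\la s^0v,s^1v\ra=\la sv,s^1v\ra=\la v,ss^1v\ra=0=Q(v).
$$
Thus the refinements $Q$ and $Q\circ s$ agree on a spanning set, whence they are equal. As the $s_r$ generate $S_n$, we conclude that $Q$ is $S_n$-invariant.
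\end{proof}

For the remaining partitions we use the theorem of Gow and Quill \cite{GQ}. This states that $D^{(n-r,r)}$ is non-quadratic if and only if
\begin{equation}\label{E:GQ}
\mbox{$r$ is a power of $2$ and $n\equiv k\pmod{4r}$, where $3r-1\leq k\leq4r-2$.}
\end{equation}
Our next lemma converts these modules into non-quadratic modules with three-part labels.

\begin{Lemma}\label{L:three_parts}
Let $a>b>0$ be even integers. Then $D^{(a,b,1)}$ has quadratic type if and only if\/ $D^{(a,b)}$ has quadratic type.
\end{Lemma}

\begin{proof}
Set $n=a+b+1$. The addable and removable nodes of $(a,b,1)$ of residue $0$ are an addable node in row $1$ and removable nodes in rows $2$ and $3$. So the node in row $3$ is the only normal node of residue $0$. By Kleshchev's branching rule \cite[\S11.2]{Kl}, the principal block component of $D^{(a,b,1)}{\downarrow_{S_{n-1}}}$ is $D^{(a,b)}$. It is orthogonal to the sum of the other block components, and that sum has an $S_{n-1}$-invariant refinement, by Lemma \ref{L:forms}(iv). So $D^{(a,b)}$ has quadratic type if and only if $D^{(a,b,1)}$ has an $S_{n-1}$-invariant refinement. As $n$ is odd, a second application of Lemma \ref{L:forms}(iv) completes the proof.
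\end{proof}

\begin{proof}[Proof of Theorem \ref{T:symmetric}]
By Proposition \ref{P:main}, we may assume that $\lambda_2+\lambda_4+\dots$ is $1$ or $2$. So $\lambda$ is $(n-1,1)$, $(n-2,2)$ or $(n-3,2,1)$. The first two cases are covered by \eqref{E:GQ}. Let $\lambda=(n-3,2,1)$. If $n$ is even, then $\lambda$ has $2$-core $(3,2,1)$. So $D^\lambda$ is not in the principal block, and hence has quadratic type. If $n$ is odd, Lemma \ref{L:three_parts} and \eqref{E:GQ} show that $D^\lambda$ is non-quadratic if and only if $n-1\equiv6\pmod8$.
\end{proof}

{\bf Example:} The first module in case (iii) is $D^{(4,2,1)}$, of dimension $20$. Its restriction to $A_7$ is the module used in \cite[\S5]{GM} to show that the $34$-dimensional module of $M_{22}$ is non-quadratic.

\section{Counting partitions in the principal block}

\noindent Let $n_j(\lambda)$ be the total number of nodes of residue $j$ in $\lambda$. Then $D^\lambda$ is in the principal block of $S_n$ if and only if $n_1(\lambda)=w$, where $w:=\lfloor n/2\rfloor$.

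\begin{proof}[Proof of Proposition \ref{P:density}]
Let $\eps_0,\eps_1\in\{\pm1\}$, not both equal to $1$. It is enough to show that the sum $S$ of $\eps_0^{a_0(\lambda)}\eps_1^{a_1(\lambda)}$ over the $D^\lambda$ in the principal block is $o(p(w))$. We specialize the four parameters in Boulet's identity \cite[Corollary 2]{Bo} to $x,z/x,\eps_1z/x,\eps_0x$. This gives
$$
\sum_\lambda\eps_0^{a_0(\lambda)}\eps_1^{a_1(\lambda)}x^{n_0(\lambda)-n_1(\lambda)}z^{n_1(\lambda)}=\prod_{k\geq0}\frac{(1+\alpha_k)(1+\beta_k)}{1-\gamma_k},
$$
where $\lambda$ runs over all partitions with distinct parts, and
$$
Z:=\eps_0\eps_1z^2,\qquad\alpha_k:=xZ^k,\qquad\beta_k:=\eps_0x^{-1}Z^{k+1},\qquad\gamma_k:=zZ^k.
$$
So $S$ is the coefficient of $x^{n-2w}z^w$ in the product.

Let $|x|=1$ and $|z|=e^{-\tau}$, where $\tau:=\pi/\sqrt{6w}$. We may assume that $\tau\leq1$. Replacing $\alpha_k,\beta_k,\gamma_k$ by their absolute values, we get an upper bound $M$ for the product, with
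$$
\log M\sim\left(\frac{\pi^2}{24}+\frac{\pi^2}{24}+\frac{\pi^2}{12}\right)\frac1\tau.
$$
So $\log(e^{\tau w}M)\sim\pi\sqrt{2w/3}\sim\log p(w)$.

Now $\alpha_k^2\beta_k/\alpha_{3k+1}=\eps_0$ and $\alpha_k\beta_k/\gamma_k^2=\eps_1$, and one of these is $-1$. So for each $k$, one of $\alpha_k,\alpha_{3k+1},\beta_k,\gamma_k$ has argument at least $\pi/4$ in absolute value. If $k\leq1/\tau$, this number has modulus between $e^{-8}$ and $1$. So the corresponding factor of the product is at most $\theta$ times its upper bound, for an absolute constant $\theta<1$. Each factor arises from at most two values of $k$. Hence Cauchy's estimate gives $|S|\leq\theta^{1/(2\tau)}e^{\tau w}M=o(p(w))$.
\end{proof}

\section{Algebraic groups in characteristic two}

\noindent In this section $\lambda$ satisfies the hypotheses of Theorem \ref{T:algebraic}. Set $L:=L(\lambda)$, and let $v^+$ be a highest weight vector. Let $\Lambda$ be the root lattice, let $\alpha_i$, for $i\in I$, be the simple roots, and set $d_i:=(\alpha_i,\alpha_i)/2=(\alpha_i,\rho)$.

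The hypotheses exclude two types. In type $G_2$ the non-zero restricted weights are two roots and $\rho$, and $(\rho,\rho)=14$. In type $A_{2r}$ a self-dual weight in $\Lambda$ has even height. So $G$ has neither of these types. In particular its Coxeter number $h$ is even.

For each root $\alpha$, the root element $x_\alpha(t)$ acts on $L$ as $\sum_kt^ke_\alpha^{(k)}$. As $x_\alpha(t)^2=1$, each divided power $e_\alpha^{(k)}$ is self-adjoint. We write $e_i^{(k)}$ and $f_i^{(k)}$ for these operators when $\alpha=\alpha_i$ and $\alpha=-\alpha_i$, respectively. Recall that $e_i^{(a)}$ commutes with $f_j^{(b)}$ if $i\ne j$, and that on the weight space $L_\nu$
\begin{equation}\label{E:commute}
e_i^{(a)}f_i^{(b)}=\sum_{t=0}^{\min(a,b)}\binom{m+a-b}{t}f_i^{(b-t)}e_i^{(a-t)},\quad\mbox{where $m=(\nu,\alpha_i)/d_i$.}
\end{equation}

Write $I=I_0\sqcup I_1$, so that the simple roots in each part are pairwise orthogonal. Each $\mu=\sum\mu_i\alpha_i\in\Lambda$ decomposes accordingly as $\mu^{[0]}+\mu^{[1]}$. Define bilinear forms on $\Lambda$ by
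$$
D(\mu,\nu):=\sum d_i\mu_i\nu_i,\qquad\eps(\mu,\nu):=D(\mu,\nu)+(\mu^{[1]},\nu^{[0]}).
$$
So $\eps$ is the Euler form of a bipartite orientation of the Dynkin diagram, and $\eps(\mu,\nu)+\eps(\nu,\mu)=(\mu,\nu)$.

A \emph{path} in $\Lambda$ is a finite sequence of consecutive steps of the following two kinds, where $\gamma=k\alpha_i$ and $k\geq0$:
$$
\begin{array}{lll}
\mbox{an up step from $\nu$ to $\nu+\gamma$,}&\mbox{with operator $e_i^{(k)}$}&\mbox{and degree $\eps(\gamma,\nu)$;}\\
\mbox{a down step from $\nu$ to $\nu-\gamma$,}&\mbox{with operator $f_i^{(k)}$}&\mbox{and degree $\eps(\nu,\gamma)$.}
\end{array}
$$
The degree of a path is the sum of the degrees of its steps, taken mod $2$. A path $\pi$ from $\mu$ to $\nu$ gives a map $L_\mu\to L_\nu$, by composing the operators. We also denote this map by $\pi$. A path is \emph{descending} if it has no up steps.

\begin{Lemma}\label{L:straighten}
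Let $\pi$ be a path from $\lambda$ to $\nu$. Then $\pi v^+$ is a linear combination of vectors $\pi'v^+$, where each $\pi'$ is a descending path from $\lambda$ to $\nu$ with the same degree as $\pi$. In particular $\pi v^+=0$ if $\nu=\lambda$ and $\pi$ is odd.
\end{Lemma}

\begin{proof}
Starting at $\mu$, go down by $\gamma$ and up by $\gamma'$, in either order. In both cases the degree is
$$
\eps(\mu,\gamma)+\eps(\gamma',\mu)+\eps(\gamma',\gamma)\pmod2.
$$
Suppose that $\gamma'=a\alpha_i$ and $\gamma=b\alpha_i$, and set $m=(\mu,\alpha_i)/d_i$. If we decrease both $a$ and $b$ by $t$, the degree changes by
$$
t(\mu,\alpha_i)+d_it(a+b-t)\equiv d_it(m+a-b-t)\pmod2.
$$
If this is odd, then $t$ is odd and $m+a-b$ is even, whence $\binom{m+a-b}t$ is even. So all terms of \eqref{E:commute} with non-zero coefficient have the same degree. We can therefore move all up steps to the start of the path without changing the degree. Each non-trivial up step annihilates $v^+$, which proves the first statement. The second follows, as a descending path from $\lambda$ to $\lambda$ is even.
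\end{proof}

\begin{Lemma}\label{L:lowest}
If $\pi$ is an odd path from $\lambda$ to $-\lambda$, then $\pi v^+=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:straighten}, it is enough to find an even path from $-\lambda$ to $\lambda$ which is injective on $L_{-\lambda}$. Read the subscript of $I_k$ mod $2$, and let $t_k$ be the product of the simple reflections indexed by $I_k$. Then $t_{h-1}\cdots t_1t_0$ is a reduced expression for the longest element $w_0$ of the Weyl group \cite[V, \S6, Exercise 2]{Bou}. Set $\nu_0:=-\lambda$ and $\nu_{k+1}:=t_k\nu_k$. As $L$ is self-dual, $\nu_h=-w_0\lambda=\lambda$. Applying the simple reflections one at a time, we get a path of up steps through extremal weights. Its operator is an isomorphism $L_{-\lambda}\to L_\lambda$.

We compute its degree. Since $t_k$ alters only the coordinates indexed by $I_k$, we can write $\nu_k=\xi_k+\xi_{k+1}$, with $\xi_k$ in the span of $\{\alpha_i\mid i\in I_k\}$. The formula for a reflection gives
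$$
D(\xi_k+\xi_{k+2},\alpha_i)=-(\xi_{k+1},\alpha_i),\quad\mbox{for all $i\in I_k$.}
$$
Set $m_k:=(\xi_k,\xi_{k+1})$ and $\gamma:=\nu_{k+1}-\nu_k=\xi_{k+2}-\xi_k$. Then $D(\gamma,\nu_k)=D(\gamma,\xi_k)\equiv m_k\pmod2$. Now $\eps(\alpha_i,\alpha_j)=0$ for distinct $i,j\in I_k$. So the part of the path from $\nu_k$ to $\nu_{k+1}$ has degree
$$
\eps(\gamma,\nu_k)\equiv
\begin{cases}
m_k,&\mbox{if $k$ is even,}\\
m_k+(\gamma,\xi_{k+1})\equiv m_{k+1},&\mbox{if $k$ is odd.}
\end{cases}
$$
As $h$ is even, the sum over $0\leq k<h$ is congruent to $m_0+m_h$. Moreover $\xi_h=-\xi_0$ and $\xi_{h+1}=-\xi_1$. So $m_h=m_0$, and the path is even.
\end{proof}

The following lemma takes the place of \eqref{E:Murray}.

\begin{Lemma}\label{L:root_element}
We have $\la v,e_\alpha^{(m)}v\ra=0$, for all roots $\alpha$, all $m\geq1$ and all $v\in L$.
\end{Lemma}

\begin{proof}
Conjugating by the Weyl group, we may assume that $\alpha$ is dominant. Then $x_\alpha(t)$ commutes with all positive root subgroups. This is clear if $\alpha$ is the highest root. Otherwise $G$ has type $B_l$, $C_l$ or $F_4$, and $\alpha$ is the highest short root. If $\beta$ is a positive root and $\alpha+\beta$ is a root, then $\beta$ is short and orthogonal to $\alpha$. So the only structure constant in the commutator formula is $\pm2$.

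By Lemma \ref{L:forms}(ii), there is $x\in L$ such that $\la v,e_\alpha^{(m)}v\ra=\la x,v\ra^2$, for all $v\in L$. Suppose that $x\ne0$. Then $x$ has weight $m\alpha/2$, and it is fixed by all positive root subgroups. So $\lambda=m\alpha/2$. As $\lambda\in\Lambda$, the integer $m$ is even. As $\lambda$ is restricted, $m=2$. So $\lambda$ is a root, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:algebraic}]
For $d=0,1$, let $L^d$ be the span of the $\pi v^+$, where $\pi$ is a descending path of degree $d$ from $\lambda$ to $0$. So $L_0=L^0+L^1$. We claim that $L^0$ and $L^1$ are totally isotropic.

Let $\pi$ be a descending path through $\lambda=\nu_0,\nu_1,\dots,\nu_r=0$, and set $\gamma_k:=\nu_{k-1}-\nu_k$. The adjoint of its operator is the operator of the descending path $\ov\pi$ through $0=-\nu_r,\dots,-\nu_0=-\lambda$. Each $\gamma_k$ is a multiple of a simple root. So $\eps(\gamma_k,\gamma_k)\equiv(\gamma_k,\rho)\pmod2$, and hence
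$$
\deg\pi+\deg\ov\pi\equiv\sum_k\bigl(\eps(\nu_{k-1},\gamma_k)+\eps(-\nu_k,\gamma_k)\bigr)=\sum_k\eps(\gamma_k,\gamma_k)\equiv(\lambda,\rho)\equiv1.
$$
Let $\pi'$ be a path from $\lambda$ to $0$ with the same degree as $\pi$. Then $\pi'$ followed by $\ov\pi$ is odd. So $\la\pi v^+,\pi'v^+\ra=\la v^+,\ov\pi\pi'v^+\ra=0$, by Lemma \ref{L:lowest}. This proves the claim.

Choose a total order on the group $\Lambda$. Then $L^0+\sum_{\nu>0}L_\nu$ and $L^1+\sum_{\nu<0}L_\nu$ are totally isotropic and span $L$. Let $Q$ be a refinement which vanishes on both. Let $\Sigma$ be the set of all $\pi v^+$, where $\pi$ is any path starting at $\lambda$. Then $\Sigma$ spans $L$ and is stable under all $e_i^{(k)}$ and $f_i^{(k)}$. Lemma \ref{L:straighten} shows that $Q$ vanishes on $\Sigma$. So for $\alpha=\pm\alpha_i$ and $v\in\Sigma$, Lemma \ref{L:root_element} gives
$$
Q(x_\alpha(t)v)=\sum_{k<l}t^{k+l}\la e_\alpha^{(k)}v,e_\alpha^{(l)}v\ra=\sum_{k<l}t^{k+l}\binom{k+l}k\la v,e_\alpha^{(k+l)}v\ra=0=Q(v).
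$$
By Lemma \ref{L:forms}(i), $Q$ is invariant under the elements $x_{\pm\alpha_i}(t)$, and these generate $G$.
\end{proof}

\section{Chevalley groups in odd characteristic}

\noindent Now let $G$ be as in Theorem \ref{T:odd}. Write $B=UT$, where $U$ is the unipotent radical and $T$ is a split torus. As $|U|$ is odd, taking fixed points under a subgroup of $U$ is exact and commutes with duality. We separate the cases $V^B\ne0$ and $V^B=0$, as Guralnick and Tiep \cite{GT} do in their study of $H^1(G,V)$.

Let $M$ be the permutation module on $G/B$. For $w\in W$, let $[w]\in M$ be the sum of the cosets contained in $BwB$. The $[w]$ form a basis of $M^U=M^B$. For a simple reflection $s$ and a $B$-fixed vector $v$ of an $FG$-module $V$, set
$$
s\cdot v:=\sum_{gB\subseteq BsB}gv.
$$
As $q$ is odd, this defines an action of $W$ on $V^B$. We use three facts from modular Harish-Chandra theory, for which see \cite[\S2]{GHM}. Harish-Chandra restriction to a Levi subgroup does not depend on the choice of parabolic subgroup. The cuspidal pair of an irreducible module is unique up to conjugacy under the monomial subgroup. Finally, $V\mapsto V^B$ is a bijection from the irreducible $FG$-modules with $V^B\ne0$ to the irreducible $FW$-modules.

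Let $V$ be non-trivial and irreducible, with $V^B\ne0$. Then $V$ is a quotient of $M$, whence $V^B=V^U$. So $(V^*)^B$ is dual to $V^B$. All irreducible $FW$-modules are self-dual, and thus $V$ is self-dual. The restriction of $\la\,,\,\ra$ to $V^B$ is non-degenerate. It is also $W$-invariant, because
\begin{equation}\label{E:hecke}
\la v,s\cdot v'\ra=\la v,gv'\ra=\la s\cdot v,v'\ra,\quad\mbox{for all $v,v'\in V^B$ and $g\in BsB$.}
\end{equation}

\begin{Lemma}\label{L:principal_series}
Let $V$ be a non-trivial irreducible $FG$-module with $V^B\ne0$. Then $V$ has quadratic type if and only if\/ $V^B$ has a refinement $Q_0$ such that
\begin{equation}\label{E:twisted}
Q_0(s\cdot v)=Q_0(v)+\binom q2\la v,s\cdot v\ra,
\end{equation}
for all $v\in V^B$ and all simple reflections $s$.
\end{Lemma}

\begin{proof}
Let $G$ act on $\hat M:=M\otimes V^B$ through the first factor. Define a surjection $\pi:\hat M\to V$ by $\pi(gB\otimes v)=gv$, and pull $\la\,,\,\ra$ back to $\hat M$. Each refinement $Q_0$ on $V^B$ determines a unique refinement $\hat Q$ on $\hat M$ with $\hat Q(gB\otimes v)=Q_0(v)$, and $\hat Q$ is $G$-invariant. If $Q_0$ is the restriction of a $G$-invariant refinement $Q$ on $V$, then $\hat Q=Q\circ\pi$. So $V$ has quadratic type if and only if $Q_0$ can be chosen so that $\hat Q$ vanishes on $\ker\pi$.

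On $\ker\pi$ the form $\hat Q$ is the square of a $G$-invariant linear form. As $|U|$ is odd, it vanishes there if it vanishes on $(\ker\pi)^U$. Now $\ker\pi$ contains the $B$-fixed vectors
$$
r(s,v):=[1]\otimes s\cdot v+[s]\otimes v.
$$
If $ws$ is longer than $w$, the sum of $g\,r(s,v)$ over $gB\subseteq BwB$ is $[w]\otimes s\cdot v+[ws]\otimes v$. So modulo the submodule generated by the $r(s,v)$, each element of $\hat M^U$ is congruent to an element of $[1]\otimes V^B$. As $\pi$ is injective on $[1]\otimes V^B$, this submodule contains $(\ker\pi)^U$. Thus $\hat Q$ vanishes on $\ker\pi$ if and only if it vanishes on all $r(s,v)$.

There are $q$ cosets in $BsB$, and any two distinct ones $gB$ and $g'B$ satisfy $g^{-1}g'\in BsB$. So by \eqref{E:hecke}
$$
\hat Q(r(s,v))=Q_0(s\cdot v)+qQ_0(v)+\binom q2\la v,s\cdot v\ra.
$$
The lemma follows.
\end{proof}

\begin{Lemma}\label{L:transvection}
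Let $X$ be a non-trivial irreducible $FW$-module. Then $\la v,sv\ra\ne0$, for some $v\in X$ and some simple reflection $s$, if and only if some reflection acts on $X$ as a transvection. In that case $X$ has a refinement $Q_0$ such that $Q_0(sv)=Q_0(v)+\la v,sv\ra$, for all $v\in X$ and all simple reflections $s$.
\end{Lemma}

\begin{proof}
A symplectic transvection has the form $v\mapsto v+\la x,v\ra x$. This proves the `if' part.

In types $B_l$, $C_l$, $F_4$ and $G_2$, the group $W$ has a normal $2$-subgroup with quotient $S_l$, $S_l$, $S_3\times S_3$ and $S_3$, respectively. Each simple reflection maps to a simple reflection or to $1$. So we may assume that the root system is simply laced, though possibly reducible.

For each root $\alpha$, define $x_\alpha\in X$ by $\la v,s_\alpha v\ra=\la x_\alpha,v\ra^2$. Then $wx_\alpha=x_{w\alpha}$ and $x_{-\alpha}=x_\alpha$. Suppose that some $x_\alpha$ is non-zero, and let $\Psi$ be the irreducible component containing this root. Then the $x_\alpha$ with $\alpha\in\Psi$ span $X$, and the reflections in other components act trivially. If $\alpha$ is orthogonal to $\beta$, then $s_\alpha$ fixes $x_\beta$, whence $\la x_\alpha,x_\beta\ra=0$. Moreover all pairs of non-commuting reflections of $\Psi$ are conjugate. So there is $c\in F$ such that $\la x_\alpha,x_\beta\ra=c\,(\alpha,\beta)$, for all $\alpha,\beta\in\Psi$.

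As $X$ is non-degenerate, it follows that $\alpha\mapsto x_\alpha$ extends to a surjective homomorphism $F\otimes\Z\Psi\to X$, and that $(1+s_\alpha)X=Fx_\alpha$, for $\alpha\in\Psi$. So $s_\alpha$ is a transvection. Divide the simple roots of $\Psi$ into two sets of pairwise orthogonal roots. Their images span two totally isotropic subspaces with sum $X$. So Lemma \ref{L:forms}(iii) gives a refinement $Q_0$ which vanishes on $(1+s)X$, for each simple reflection $s$. The required identity is the equation $Q_0(v+sv)=0$.
\end{proof}

We turn to the modules with $V^B=0$. For each simple reflection $s$, let $P_s=B\cup BsB$ have Levi decomposition $U_sL_s$, and let $K_s\cong\op{SL}_2(q)$ be the subgroup of $L_s$ generated by its root subgroups. Let $M_s\subseteq M$ be the span of the $q+1$ points of $P_s/B$, and let $\sigma_s=[1]+[s]$ be their sum. We use $M'$ and $M_s'$ to denote the augmentation submodules of $M$ and $M_s$. The structure of $H_s:=M_s'/F\sigma_s$ is well known from the theory of quadratic residue codes (see for example \cite{Mo}). We have
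$$
H_s{\downarrow_{K_s}}=X_s^+\oplus X_s^-,
$$
where the $X_s^\pm$ are non-isomorphic irreducible modules of dimension $(q-1)/2$, on which a root subgroup has no non-zero fixed vector. They are interchanged by the outer diagonal automorphism of $K_s$. They are self-dual if $q\equiv1\pmod4$, and dual to each other if $q\equiv3\pmod4$.

\begin{Lemma}\label{L:rank_one}
The modules $X_s^\pm$ have no non-zero $K_s$-invariant quadratic form. If $q\equiv3\pmod4$, then each $K_s$-invariant alternating form on $H_s$ has a $K_s$-invariant refinement.
\end{Lemma}

\begin{proof}
A quadratic form on $M_s'$ is determined by its values on the sums of two distinct points. As $K_s$ is $2$-transitive on $P_s/B$, each invariant quadratic form is a multiple of the form which takes the value $k$ on every sum of $2k$ distinct points. The polarization of this form has radical $F\sigma_s$. So the form does not factor through $X_s^\pm$. It factors through $H_s$ if $4$ divides $q+1$, and in that case the invariant alternating forms on $H_s$ are unique up to scalars.
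\end{proof}

Let $R\subseteq M'$ be the $FG$-submodule generated by all the $\sigma_s$. The dual of $M/R$ is the top reduced homology of the building of $G$ with coefficients in $F$. So $M/R$ affords the restriction of the Steinberg character to the $2$-regular elements, and it is the regular module for $U$.

If $ws$ is longer than $w$, then $[w]+[ws]$ is a sum of translates of $\sigma_s$. So $[w]\equiv[1]\pmod R$, for all $w\in W$. The sums of the $U_s$-orbits on $G/B$ are the elements $g[w]$, where $g\in P_s$ and $sw$ is longer than $w$. It follows that
\begin{equation}\label{E:fixed}
M^{U_s}\subseteq M_s+R.
\end{equation}

\begin{Lemma}\label{L:no_fixed}
Let $V$ be a non-quadratic $FG$-module with $V^B=0$. Then $q\equiv1\pmod4$ and $V$ is a composition factor of\/ $M/R$. Moreover $V^{U_s}$ is a non-zero quotient of\/ $H_s$, for some $s$.
\end{Lemma}

\begin{proof}
The odd order group $O:=U\op{O}_{2'}(T)$ is normal in $B$, and $B/O$ is a $2$-group. So $V^O=0$. By Lemma \ref{L:forms}(i) and (iv), $V$ has a unique $O$-invariant refinement $Q$. Uniqueness implies that $Q$ is $B$-invariant. For $\omega=gB$, define $x_\omega\in V$ by
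$$
Q(g^{-1}v)=Q(v)+\la x_\omega,v\ra^2,\quad\mbox{for all $v\in V$.}
$$
Then $x_\omega+x_{\omega'}$ represents the sum of the translates of $Q$ indexed by $\omega$ and $\omega'$. So the linear map $\omega\mapsto x_\omega$ restricts to an $FG$-homomorphism $\delta:M'\to V$.

As $Q$ is not $G$-invariant, there is $s$ such that $Q$ is not $P_s$-invariant. So $\delta(M_s')\ne0$, and $\delta$ is surjective. Now $\delta(R)=0$, as $R$ is generated by $B$-fixed vectors. Thus $V$ is a quotient of $M'/R$. By \eqref{E:fixed} we have $V^{U_s}=\delta(M_s')$, which is a non-zero quotient of $H_s$.

Suppose that $q\equiv3\pmod4$. The subspace $V^{U_s}$ is non-degenerate, and hence self-dual. So $V^{U_s}\cong H_s$. By Lemma \ref{L:rank_one} it has a $K_s$-invariant refinement. This agrees with $Q$ on $V^{U_s}$, as both are invariant under $U\cap K_s$, which fixes no non-zero vector of $H_s$. So $x_\omega$ is orthogonal to $V^{U_s}$, for all $\omega\in P_s/B$. But then $V^{U_s}=\delta(M_s')$ is totally isotropic, a contradiction.
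\end{proof}

\begin{proof}[Proof of Theorem \ref{T:odd}]
Suppose first that $V$ is non-trivial and irreducible, with $V^B\ne0$. If $q\equiv1\pmod4$, then $\binom q2$ is even. If no reflection acts on $V^B$ as a transvection, then $\la v,s\cdot v\ra=0$, by Lemma \ref{L:transvection}. In both cases \eqref{E:twisted} says that $Q_0$ is $W$-invariant, and so $V$ and $V^B$ have the same type. In the remaining case $V$ has quadratic type, by Lemmas \ref{L:principal_series} and \ref{L:transvection}. Together with Lemma \ref{L:no_fixed}, this proves (ii) and the first assertion of (i).

Now let $q\equiv1\pmod4$. As $(M/R)^{U_s}$ has dimension $q$, it is isomorphic to $M_s/F\sigma_s$, by \eqref{E:fixed}. So its $K_s$-composition factors are $F$, $X_s^+$ and $X_s^-$. The first of these comes from the trivial quotient $M/M'$ of $M/R$, which also accounts for the $1$-dimensional space $(M/R)^U$. Let $V_s^\pm$ be the unique composition factor of $M/R$ whose $U_s$-fixed points involve $X_s^\pm$. Then $V_s^\pm$ has no non-zero $U$-fixed vectors. It is self-dual, because $X_s^\pm$ is self-dual and the Steinberg character is real. An irreducible $K_s$-submodule of $(V_s^\pm)^{U_s}$ is self-dual and occurs with multiplicity $1$, so it is non-degenerate. Hence Lemma \ref{L:rank_one} implies that $V_s^\pm$ is non-quadratic. By Lemma \ref{L:no_fixed}, every non-quadratic module with $V^B=0$ is one of the $V_s^\pm$.

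It remains to count these modules. The irreducible $L_s$-submodules of $(V_s^\pm)^{U_s}$ are cuspidal, so they give the cuspidal pair of $V_s^\pm$. If the roots of $s$ and $t$ have different lengths, then $L_s$ and $L_t$ are not conjugate under the monomial subgroup. So $\{V_s^+,V_s^-\}$ and $\{V_t^+,V_t^-\}$ are disjoint. If the roots have the same length, then a monomial element carries $L_s$ to $L_t$ and $\{X_s^+,X_s^-\}$ to $\{X_t^+,X_t^-\}$. As Harish-Chandra restriction is independent of the parabolic subgroup, $\{V_s^+,V_s^-\}=\{V_t^+,V_t^-\}$.

Finally, let $\alpha$ be the root of $s$. If $\alpha$ has odd pairing with some coroot, then $T$ induces an outer diagonal automorphism on $K_s$. So $V_s^+=V_s^-$. Otherwise $\alpha$ is long and $G=\op{Sp}_{2l}(q)$, with $l\geq1$. Then the monomial elements which normalize $L_s$ lie in $K_s\times\op{Sp}_{2l-2}(q)$, and hence do not interchange $X_s^+$ and $X_s^-$. So $V_s^+\not\cong V_s^-$, by the uniqueness of cuspidal pairs. Thus there is one module for each root length, and one more when $G$ is symplectic. These are the numbers given in (i).
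\end{proof}

\begin{proof}[Proof of Corollary \ref{C:exceptional}]
In types $G_2$ and $F_4$, each non-trivial irreducible $FW$-module is the natural module of $S_3=\op{O}_2^-(2)$, or an outer tensor product of two such modules. So it has quadratic type. In types $E_6$, $E_7$ and $E_8$, the group $W/\op{Z}(W)$ has a simple subgroup of index at most $2$, namely $\op{U}_4(2)$, $\op{Sp}_6(2)$ and $\Omega_8^+(2)$, respectively. According to \cite{JLPW}, the only non-quadratic module of these three groups is the natural module of $\op{Sp}_6(2)$. So by \cite[Theorem 3]{GM}, $W(E_6)$ and $W(E_8)$ have no non-quadratic modules. The group $W(E_7)=2\times\op{Sp}_6(2)$ has exactly one, on which the reflections act as transvections. Now apply Theorem \ref{T:odd}.
\end{proof}

\end{document}
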